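\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\less}{\setminus}
\def\dfn#1{{\sl #1}}

\begin{document}
\title{Minimum degree of $8$-contraction-critical graphs\\ with no $K_7$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rolek, Song and Thomas proved that an $8$-contraction-critical graph with no $K_7$ minor has at most one vertex of degree $8$, and they restricted the neighborhoods of its vertices of degree $9$. We give a short, computer-free proof of their theorem, which shows moreover that there is no vertex of degree $8$. The proof rests on one lemma, which turns a bipartite system of Kempe chains into a rooted minor.
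\end{abstract}

\section{Introduction}

Graphs are finite, and they are simple unless called multigraphs. We write $|G|$, $e(G)$, $\delta(G)$ and $\alpha(G)$ for the order, size, minimum degree and independence number of $G$. A vertex $v$ has neighborhood $N(v)$, closed neighborhood $N[v]$ and degree $d(v)$; it is a \dfn{$k$-vertex} if $d(v)=k$. A \dfn{$k$-clique} is a clique with $k$ vertices. For $A\subseteq V(G)$, the subgraphs induced by $A$ and by its complement are $G[A]$ and $G\less A$. We call $G$ \dfn{$k$-contraction-critical} if it has chromatic number $k$ and all its proper minors are $(k-1)$-colorable.\medskip

Such graphs arise as minimal counterexamples to the following conjecture.

\begin{conj}[Hadwiger~\cite{Had}]
For each $t$, a graph that is not $(t-1)$-colorable has a $K_t$ minor.
\end{conj}

The conjecture is a theorem for $t\le6$, the last of these cases being due to Robertson, Seymour and Thomas~\cite{RST93}. A counterexample to the general statement has recently been reported (see the references in~\cite{Yu}), but to our knowledge the case $t=7$ is undecided. Albar and Gon\c{c}alves~\cite{AG} showed that graphs with no $K_7$ minor are $8$-colorable. Six colors suffice when $K_7$ with two edges removed is excluded~\cite{NT,DNR}, and, by two recent preprints~\cite{KS,Erg}, when $K_7$ with one edge removed is excluded. A minor-minimal graph that has no $K_7$ minor and needs eight colors is $8$-contraction-critical. Rolek, Song and Thomas proved the following about such graphs, where $n_i$ is the number of $i$-vertices.

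\begin{thm}[Rolek, Song and Thomas~\cite{RST23}]\label{t:old}
If $G$ is $8$-contraction-critical and has no $K_7$ minor, then
\begin{enumerate}[(i)]
\item $8\le\delta(G)\le9$;
\item $n_8\le1$ and $n_9\ge30-2n_8\ge28$;
\item for every $9$-vertex $v$, either $G[N[v]]$ has a $5$-clique, or $\alpha(G[N(v)])=3$ and $1\le\delta(G[N(v)])\le4$.
\end{enumerate}
\end{thm}

Their proof uses the $7$-connectivity theorem of Mader~\cite{Mader7}, the theorem of Kawarabayashi and Toft~\cite{KT} on three $5$-cliques, the characterization of rooted $K_4$ minors, the Four Color Theorem, a structural lemma on $8$-vertex graphs, and a computer search through $9$-vertex graphs. We know of no later proof. The aim of this paper is to dispense with all six ingredients. We obtain the following, each part of which implies the corresponding part of Theorem~\ref{t:old}.

\begin{thm}\label{t:main}
If $G$ is $8$-contraction-critical and has no $K_7$ minor, then
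\begin{enumerate}[(i)]
\item $\delta(G)=9$;
\item $n_8=0$ and $n_9\ge30$;
\item for every $9$-vertex $v$ we have $\delta(G[N(v)])\ge1$, and either $G[N[v]]$ has a $5$-clique, or $\alpha(G[N(v)])=3$ and $\delta(G[N(v)])\le4$.
\end{enumerate}
\end{thm}

We quote three classical results and prove everything else. The first is the Ramsey number $R(3,4)=9$~\cite{GG}: a graph on nine vertices has an independent set of size three or a $4$-clique. The second is needed only for counting $9$-vertices. Both are also used, in some form, in~\cite{RST23}.

\begin{thm}[Mader~\cite{MaderEx}]\label{t:mader}
If $|G|\ge7$ and $G$ has no $K_7$ minor, then $e(G)\le5|G|-15$.
\end{thm}

The third is the base packing form of the matroid union theorem; see also~\cite[Chapter~42]{Sch}.

\begin{thm}[Edmonds and Fulkerson~\cite{EF}]\label{t:packing}
Let $M_1,\dots,M_k$ be matroids on a finite set $Z$, with rank functions $r_1,\dots,r_k$. There are pairwise disjoint sets $B_1,\dots,B_k$, with $B_i$ a base of $M_i$ for each $i$, if and only if
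\[
\sum_{i=1}^k\bigl(r_i(Z)-r_i(Z')\bigr)\le|Z\less Z'|\qquad\text{for all } Z'\subseteq Z.
\]
\end{thm}

Our main tool concerns Kempe chains. Given a proper coloring $c$, a \dfn{Kempe path} between vertices $x$ and $y$ is a path from $x$ to $y$ that uses only the colors $c(x)$ and $c(y)$. A \dfn{model rooted at} $T\subseteq V(G)$ is a family $(V_t)_{t\in T}$ of pairwise disjoint vertex sets such that $t\in V_t$ and $G[V_t]$ is connected for each $t$. Two disjoint vertex sets are \dfn{adjacent} if some edge joins them.

\begin{lem}\label{l:bip}
Let $c$ be a proper coloring of a graph $G$, and let $X,Y\subseteq V(G)$ be disjoint sets such that the vertices of $X\cup Y$ have distinct colors. Suppose that there is a Kempe path between $x$ and $y$ for all $x\in X$ and $y\in Y$. Then $G$ has a model rooted at $X\cup Y$ in which $V_x$ is adjacent to $V_y$ for all $x\in X$ and $y\in Y$.
\end{lem}

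The problem of turning Kempe paths into rooted minors was studied by K\"undgen, Pelsmajer and Ramamurthi~\cite{KPR} and by Kriesell and Mohr~\cite{KM}. The case $K_{2,3}$ of Lemma~\ref{l:bip} is proved in~\cite{KPR}, where $K_{2,4}$ and $K_{3,3}$ are left open. Both papers argue inductively by contracting two-colored paths, and so do we; Theorem~\ref{t:packing} tells us which ones to contract. A related statement on bipartite demand graphs, with an unrooted conclusion, appears in Biswal, Lee and Rao~\cite{BLR}. We also have an unconfirmed recollection of matroid union being applied to the question of~\cite{KPR} in informal work, for which we cannot give a reference. We therefore claim no priority for Lemma~\ref{l:bip}, and we prove it in full. Norin and Totschnig~\cite{NT} and Yu~\cite{Yu} have applied results of~\cite{KM} to contraction-critical graphs in a similar spirit.\medskip

Section~\ref{s:kempe} proves Lemma~\ref{l:bip} and derives a criterion for a $K_7$ minor. The criterion is applied once in Section~\ref{s:deg8}, for Theorem~\ref{t:main}(i,\,ii), and once in Section~\ref{s:deg9}, for Theorem~\ref{t:main}(iii).\medskip

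One more term is needed: a vertex or vertex set $A$ is \dfn{complete} to a set $B$ if all edges between $A$ and $B$ are present. Parts of a partition may be empty.

\section{Kempe paths and rooted minors}\label{s:kempe}

\begin{proof}[Proof of Lemma~\ref{l:bip}]
We use induction on $|G|$. Call the vertices of $X\cup Y$ roots. Fix a Kempe path $P_{xy}$ for each $x\in X$ and $y\in Y$, and delete all edges and all non-root vertices that lie on none of these paths. Now every edge joins a color in $c(X)$ to a color in $c(Y)$, and $P_{xy}$ contains no root except its ends. Let $U$ and $W$ be the sets of non-root vertices with colors in $c(X)$ and $c(Y)$, respectively. By symmetry, assume $|U|\le|W|$. If $W=\emptyset$, then every $P_{xy}$ is an edge and singletons form the required model. So assume $W\ne\emptyset$.

For $x\in X$, define a multigraph $G_x$ whose vertices are the vertices of color $c(x)$ and whose edge set is $W$, as follows. Given $w\in W$, let $y\in Y$ be the root with the color of $w$. If $w$ lies on $P_{xy}$, then the edge $w$ joins the two neighbors of $w$ on $P_{xy}$; otherwise it is a loop at $x$. Let $r_x$ be the rank function of the cycle matroid of $G_x$. Then
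\[
\sum_{x\in X}r_x(W)\le\sum_{x\in X}\bigl(|G_x|-1\bigr)=|U|\le|W|.
\]
We can thus choose a minimal nonempty set $Z\subseteq W$ with $\sum_x r_x(Z)\le|Z|$. Every proper subset $Z'$ of $Z$ satisfies $\sum_x r_x(Z')\ge|Z'|$, so Theorem~\ref{t:packing} applies to the restrictions of these matroids to $Z$. It gives pairwise disjoint bases $B_x\subseteq Z$, for $x\in X$. Let $F_x$ be the forest with vertex set $V(G_x)$ and edge set $B_x$. Since $B_x$ spans $Z$,\medskip

\noindent($*$) for all $x\in X$ and $w\in Z$, the ends of $w$ in $G_x$ lie in the same component of $F_x$.\medskip

For each $x\in X$ and each component $C$ of $F_x$, regard $V(C)\cup E(C)$ as a set of vertices of $G$. These sets are connected in $G$, and they are pairwise disjoint because the $B_x$ are. Form $G'$ by contracting each of them to a new vertex, deleting all edges between new vertices, and deleting the vertices of $Z$ that lie in no $B_x$. A new vertex arising from $F_x$ receives the color $c(x)$, and it is named $x$ if its set contains $x$. The other vertices of $G'$ are those of $Y\cup(W\less Z)$, and they keep their colors. Every edge of $G'$ joins a color in $c(X)$ to a color in $c(Y)$, so this coloring is proper. Also $|G'|\le|G|-|Z|<|G|$.

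Whenever $P_{xy}$ passes through a vertex $w\in Z$, the two neighbors of $w$ on $P_{xy}$ become the same vertex of $G'$, by ($*$). Skipping every such $w$ turns $P_{xy}$ into a walk from $x$ to $y$ in $G'$ with colors $c(x)$ and $c(y)$. Hence $G'$ satisfies the hypothesis of the lemma. By induction it has the required model, and expanding the contracted sets gives one in $G$.
\end{proof}

The next lemma supplies the Kempe paths. Part (a) is due to Dirac~\cite{Dirac}, and part (b) is the recoloring argument used by Rolek and Song~\cite{RS}.

\begin{lem}\label{l:kempe}
Let $v$ be a vertex of an $8$-contraction-critical graph $G$, let $S\subseteq N(v)$ be a nonempty independent set, and let $T:=N(v)\less S$.
\begin{enumerate}[(a)]
\item We have $|T|\ge6$. Consequently $\alpha(G[N(v)])\le d(v)-6$.
\item If $|T|=6$, then $G\less(S\cup\{v\})$ has a proper coloring in which the vertices of $T$ have distinct colors and every two of them are joined by a Kempe path.
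\end{enumerate}
\end{lem}

\begin{proof}
Contract $S\cup\{v\}$ to one vertex, and $7$-color the resulting proper minor so that this vertex has color $7$. This gives a $7$-coloring $c$ of $G\less v$ in which all of $S$ and none of $T$ has color $7$. As $G$ is not $7$-colorable, every $7$-coloring of $G\less v$ uses all seven colors on $N(v)$. So the colors $1,\dots,6$ all appear on $T$, which proves (a).

If $|T|=6$, each of these six colors appears exactly once on $N(v)$. Let $x,y\in T$ be distinct, and consider the component containing $x$ of the subgraph of $G\less v$ induced by the colors $c(x)$ and $c(y)$. It must contain $y$, since otherwise exchanging the two colors on it would remove $c(x)$ from $N(v)$. It avoids $S$, which has color $7$. This proves (b).
\end{proof}

We now split $T$ into two parts. Lemma~\ref{l:bip} provides all adjacencies between the parts without using $S$, which leaves $S$ free to provide the adjacencies within them.

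\begin{lem}\label{l:split}
Let $G,v,S,T$ be as in Lemma~\ref{l:kempe}, with $|T|=6$. Suppose that $T$ has a partition into $T_1,T_2$ and that $S$ has disjoint subsets $S_1,S_2$ such that, for $i=1,2$, the set $S_i$ is complete to $T_i$, and $T_i$ contains a clique $Q_i$ with $|T_i\less Q_i|\le|S_i|$. Then $G$ has a $K_7$ minor.
\end{lem}

\begin{proof}
By Lemmas~\ref{l:kempe}(b) and~\ref{l:bip}, the graph $G\less(S\cup\{v\})$ has a model $(V_t)_{t\in T}$ in which $V_x$ is adjacent to $V_y$ for all $x\in T_1$ and $y\in T_2$. For $i=1,2$ and each $t\in T_i\less Q_i$, add a vertex of $S_i$ to $V_t$, using a different vertex each time. The six sets remain connected and disjoint. Two sets with roots in the same $T_i$ are now adjacent: either both roots lie in $Q_i$, or one set contains a vertex of $S_i$, which is adjacent to the root of the other. Together with $\{v\}$, the six sets give a $K_7$ minor.
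\end{proof}

\section{Absence of $8$-vertices}\label{s:deg8}

From now on, $G$ is an $8$-contraction-critical graph with no $K_7$ minor. One argument excludes both $8$-vertices and isolated vertices in the neighborhood of a $9$-vertex.

\begin{lem}\label{l:deg8}
The graph $G$ has no $8$-vertex, and $\delta(G[N(v)])\ge1$ for every $9$-vertex $v$.
\end{lem}

\begin{proof}
Suppose that $v$ is an $8$-vertex, or that $v$ is a $9$-vertex and $u$ is isolated in $G[N(v)]$. Put $I:=\emptyset$ in the first case and $I:=\{u\}$ in the second, and let $H:=G[N(v)\less I]$. Then $|H|=8$. Lemma~\ref{l:kempe}(a) gives $\alpha(H)+|I|\le d(v)-6$, that is, $\alpha(H)\le2$. As $G$ has no $K_7$ minor, $H$ has two nonadjacent vertices $s_1,s_2$. The set $S:=I\cup\{s_1,s_2\}$ is independent, and $T:=N(v)\less S$ has six vertices.

Let $A_i$ be the set of non-neighbors of $s_i$ in $T$. Since $\alpha(H)\le2$, the sets $A_1$ and $A_2$ are disjoint cliques. Assume $|A_1|\le|A_2|$. We partition $T$ into $T_1\supseteq A_2$ and $T_2\supseteq A_1$, taking $|T_1|=|T_2|=3$ if $|A_2|\le3$, and $T_1:=A_2$ otherwise. Then $s_i$ is complete to $T_i$. Each $T_i$ is a clique or has at most three vertices. So, as $\alpha(H)\le2$, it becomes a clique after at most one vertex is deleted. Lemma~\ref{l:split} with $S_i:=\{s_i\}$ now gives a $K_7$ minor, a contradiction.
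\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i,\,ii)]
Every vertex $v$ has degree at least $7$, since otherwise a $7$-coloring of $G\less v$ would extend to $G$. If $d(v)=7$, then $N[v]$ is an $8$-clique by Lemma~\ref{l:kempe}(a), which is impossible. So Lemma~\ref{l:deg8} gives $n_8=0$ and $\delta(G)\ge9$. By Theorem~\ref{t:mader},
\[
10|G|-n_9\le2e(G)\le10|G|-30.
\]
Thus $n_9\ge30$, and in particular $\delta(G)=9$.
\end{proof}

\section{$9$-vertices}\label{s:deg9}

The following lemma takes the place of the computer search in~\cite{RST23}.

\begin{lem}\label{l:deg9}
If $v$ is a $9$-vertex of $G$ and $\alpha(G[N(v)])=3$, then $\delta(G[N(v)])\le4$.
\end{lem}

\begin{proof}
Suppose that $\delta(G[N(v)])\ge5$. Let $S=\{s_1,s_2,s_3\}\subseteq N(v)$ be independent, and let $T:=N(v)\less S$. Each $s_i$ has at least five neighbors among the six vertices of $T$, so there is $t_i\in T$ such that $s_i$ is complete to $T\less\{t_i\}$. We may choose $t_1,t_2,t_3$ not all equal. Indeed, if some $s_i$ is complete to $T$, then $t_i$ is arbitrary, and otherwise $t_1=t_2=t_3$ would make $S\cup\{t_1\}$ an independent set of size four. By symmetry, assume $t_1\notin\{t_2,t_3\}$.

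The vertex $t_2$ has at least $5-3=2$ neighbors in $T$; let $w\ne t_1$ be one of them. Choose a three-element set $T_1\subseteq T\less\{t_1\}$ containing $t_2$, $t_3$ and $w$, and put $T_2:=T\less T_1$. Then $S_1:=\{s_1\}$ is complete to $T_1$, and $S_2:=\{s_2,s_3\}$ is complete to $T_2$. Lemma~\ref{l:split}, with $Q_1:=\{t_2,w\}$ and $Q_2:=\{t_1\}$, gives a $K_7$ minor, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Let $v$ be a $9$-vertex and let $H:=G[N(v)]$. Then $\delta(H)\ge1$ by Lemma~\ref{l:deg8}, and $\alpha(H)\le3$ by Lemma~\ref{l:kempe}(a). If $\alpha(H)\le2$, then $H$ has a $4$-clique because $R(3,4)=9$, and adding $v$ gives a $5$-clique of $G[N[v]]$. If $\alpha(H)=3$, then $\delta(H)\le4$ by Lemma~\ref{l:deg9}.
\end{proof}

\end{document}
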